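# Spatially resolved nCTEQ26 nuclear parton distribution functions

Claude

*Autonomous unpublished manuscript*

## Abstract

The nCTEQ26 nuclear parton distribution functions (nPDFs) are averages over the transverse plane of the nucleus. We extend them to impact-parameter dependent nPDFs without new fit parameters. We assume, as in EPS09s, that local modifications depend on the nuclear thickness, and solve the resulting inverse problem exactly for nuclei with a diffuse (Helm) surface. The solution exists for any smooth $A$-dependence, is unique once the dilute limit is fixed, and is the limit of an explicit iteration whose error bound halves at each step. It obeys DGLAP evolution and the sum rules at every impact parameter and averages exactly to nCTEQ26. Under the weaker assumption of transverse locality, we prove that the PDF at the center of a nucleus equals $\partial_A(Af^A)$ up to an optimal error bound, which for lead is at most 5.4% of the range of the local nuclear response. Finally, we show that local positivity restricts the $A$-dependence at small $x$, and that the nCTEQ26 gluon and strange-quark inputs violate this restriction. We perform no new fit, so the averaged nPDFs and their uncertainties are unchanged.

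## I. Introduction

Nuclear PDFs provide the cold-matter baseline for hard processes at RHIC and the LHC. They are determined in global analyses such as EPPS21 [1], nNNPDF3.0 [2] and, most recently, nCTEQ26 [3], which describes 3598 data points with 36 parameters (for a review see Ref. [4]). All these sets are spatial averages. Heavy-ion measurements, however, are usually reported in centrality classes, and their baseline requires the parton content as a function of transverse position.

Early models took the nuclear modification to be proportional to the local density or thickness [5]. Leading-twist shadowing theory predicts the spatial dependence at small $x$ from diffractive data [6]. Helenius, Eskola, Honkanen and Salgado [7] introduced the idea on which this work builds: if the local modification is a universal function of the thickness, it can be inferred from the $A$-dependence of a global fit. Their EPS09s set fits a quartic polynomial in the thickness to the nuclei with $A\ge16$ and, at NLO, reproduces the averages within 2% for $x<0.75$. Later work introduced event-by-event spatial nPDFs [8] and proposed double parton scattering as a probe [9]. To our knowledge, the inverse problem of Ref. [7] has not been solved exactly, and the error of the extracted spatial dependence has not been bounded.

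The analytic $A$-dependence of nCTEQ26 makes it a natural input for such a solution. The main advances are the following:

- We replace the polynomial fit by an exact inversion, with convergence and stability constants that do not depend on the nucleus. It applies to every flavor, $x$ and $Q$, and to the error PDFs.
- We relate central PDFs to the $A$-derivative of averaged PDFs without assuming that only the thickness matters. This covers finite coherence lengths and local-density models of the EMC effect.
- We derive a constraint on the $A$-dependence, and identify the lead observable that supplies the gluon information missing from nCTEQ26.

The gain over nCTEQ26 is spatial resolution, under the assumptions stated below. We do not lower its $\chi^2$ or narrow its minimum-bias error bands.

In Sec. II we define the framework, and in Sec. III we present the results. Section IV compares them with earlier constructions, Sec. V discusses the gluon and the strange quark, and Sec. VI concludes. Appendix A explains the usage, and Appendices B–D contain the proofs.

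## II. Methodology

### A. Nuclear PDF input

We write $f(A)$ for a bound-proton PDF $f_k^{p/A}(x,Q)$ and suppress $k$, $x$ and $Q$. Protons and neutrons are assumed to share one spatial profile, so full nuclei follow from the usual isospin combination. At $Q_0=1.3$ GeV, nCTEQ26 uses

$$
xf=c_0x^{c_1}(1-x)^{c_2}\,\Pi(x)\,e^{c_5\sqrt x},\qquad \Pi=1+c_3\sqrt x+c_4x, \tag{1}
$$

with related forms for $d_v$ and $\bar d/\bar u$. The shape parameters are

$$
c_j=p_j+a_jL+b_jL^2,\qquad L=\ln A .
$$

This defines $f(A)$ for real $1\le A\le A_{\max}$, and we take $A_{\max}=238$. For $0<A<1$ we set $f(A)=f(1)$, so that sufficiently dilute matter consists of free nucleons.

The central object is the *marginal PDF*

$$
\mu(A)=\frac{\partial}{\partial A}\big[Af(A)\big]=f+\frac{\partial f}{\partial L}, \tag{2}
$$

the change in the total parton content per added nucleon. We denote the supremum over the range considered by $\|\cdot\|$, and write $\operatorname{osc}\mu=\sup_A\mu-\inf_A\mu$.

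### B. Nuclear geometry

We use the Helm density $\rho_A$ [10]: a uniform sphere of density $n_0$ and radius $R_A=r_0A^{1/3}$, folded with a Gaussian of width $\sigma$. Its thickness is $T_A(b)=\int dz\,\rho_A(\sqrt{b^2+z^2})$.

The proofs hold for all $r_0,\sigma>0$. For numerical statements we take $\sigma=0.9$ fm [11] and $r_0=1.13$ fm. The rms radii of C, O, Ca and Pb are then 2.54, 2.70, 3.38 and 5.42 fm, within about 3% of the measured charge radii [12].

We introduce the dimensionless variables

$$
\lambda=\frac{R_A^2}{2\sigma^2},\qquad y=\frac{b^2}{2\sigma^2},\qquad \tau(\lambda,y)=\frac{T_A(b)}{2\sqrt2\,n_0\sigma}.
$$

With $\pi_k(u)=e^{-u}u^k/k!$, we define

$$
m_k(\lambda)=\frac12\int_0^\lambda\frac{\pi_k(u)\,du}{\sqrt{\lambda-u}},\qquad
G(y)=\sum_{k\ge0}m_k\frac{y^k}{k!},\qquad v=\frac{G}{\partial_yG}. \tag{3}
$$

We also set $t_0=\tau(\lambda,0)$ and $v_0=v(0)=m_0/m_1$.

### C. Modeling of the spatial dependence

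A spatial PDF $f(A,b)$ must satisfy

$$
Af(A)=\int d^2b\;T_A(b)\,f(A,b). \tag{4}
$$

We use two hypotheses, separately. Both are physical assumptions and are not derived from QCD.

**Thickness hypothesis** [7]. There is one bounded function $\hat f$, common to all nuclei, with $f(A,b)=\hat f(T_A(b))$.

**Locality hypothesis.** The parton content per unit area is a universal differentiable functional of the density along the line of sight:

$$
T_A(b)f(A,b)=\Phi[\rho_A(b,\cdot)],\qquad \Phi[0]=0,\qquad \delta\Phi=\int dz\,\varphi\,\delta\rho .
$$

The response $\varphi$ is the change in parton content when a nucleon is added at a given point. It may depend arbitrarily on the longitudinal profile. We assume that its values, for the Helm profiles and their convex combinations, lie in an interval of length $\Omega$.

## III. Results

### A. Exact inversion

Define the purely geometric quantities

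$$
w(\lambda,y)=\frac{\tau\,\partial_yv}{v_0t_0},\qquad P(\lambda)=\frac{\sqrt\lambda}{v_0t_0}.
$$

In Appendix B we show that, under the thickness hypothesis, Eq. (4) for all $A\le A_{\max}$ is equivalent to

$$
\hat f(T_A(0))+\int_0^\infty dy\;w(\lambda,y)\,\hat f(T_A(b))=P(\lambda)\,\mu(A) \tag{5}
$$

for almost all $A$. The key estimates, proved in Appendices B and C for every $\lambda>0$, are

$$
\int_0^\infty w\,dy=P-1,\qquad 1\le P\le\frac32,\qquad \int_0^\infty|w|\,dy\le\frac12 . \tag{6}
$$

**Result 1.** *For every bounded $\mu$ there is exactly one bounded $\hat f$, up to a null set of thicknesses, that satisfies Eq. (4) for all $0<A\le A_{\max}$. It is the limit of*

$$
\begin{aligned}
\hat f_0(T_A(0))&=\mu(A),\\
\hat f_{n+1}(T_A(0))&=\mu(A)-\int_0^\infty dy\;w\,\big[\hat f_n(T_A(b))-\mu(A)\big],
\end{aligned}\tag{7}
$$

*and it obeys*

$$
\|\hat f-\hat f_n\|\le2^{-n}\operatorname{osc}\mu,\qquad \tfrac23\|\mu\|\le\|\hat f\|\le3\|\mu\| . \tag{8}
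$$

To see this, note that $T_A(0)$ increases strictly from zero with $A$, and that $T_A(b)\le T_A(0)$. Equation (5) therefore has the form $(1+K)\hat f=P\mu$ on the bounded functions of $T\in(0,T_{A_{\max}}(0)]$, with $\|K\|\le1/2$. This gives existence, uniqueness and, together with $1\le P\le 3/2$, the second part of Eq. (8).

By the first relation in Eq. (6), the iteration (7) is $\hat f_{n+1}=P\mu-K\hat f_n$. Its first step has size at most $\frac12\operatorname{osc}\mu$, and each later step is at most half the preceding one. Summing the steps gives the first part of Eq. (8).

The same estimate limits the influence of the lightest nuclei, for which the geometry is least realistic, and of our convention for $A<1$. Suppose that two solutions reproduce the same averages for $A\ge A_1$ and differ by at most $d$ for $T\le T_{A_1}(0)$. Then Eq. (5) shows that they differ by at most $d/2$ at larger thickness.

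### B. Evolution, sum rules and uncertainties

The series $\hat f=\sum_n(-K)^nP\mu$ gives the representation

$$
\hat f(T_A(0))=\int_{A'\le A}\mu(A')\,d\omega_A(A'),\qquad \int d\omega_A=1,\qquad \int|d\omega_A|\le3 . \tag{9}
$$

The total weight is one because constants solve Eq. (5). The signed measure $\omega_A$ does not depend on flavor, $x$ or $Q$.

DGLAP evolution is linear and independent of $A$, so it is obeyed by $\mu$ and hence by $\hat f$. The number and momentum sum rules have $A$-independent values. Thus $\partial_Lf$ contributes nothing to them, and both $\mu$ and $\hat f$ satisfy them. These exchanges of operations only require the integrals of $f$ and $\partial_Lf$ to converge uniformly in $A$. This holds for the central set, whose exponents stay away from the divergent values.

Every iterate $\hat f_n$ also has total weight one. Truncating Eq. (7) therefore preserves evolution and sum rules exactly.

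The same map applies to each error PDF that meets this convergence condition. With the symmetric Hessian formula $\Delta X=\frac12[\sum_i(X_i^+-X_i^-)^2]^{1/2}$, Minkowski's inequality gives

$$
\Delta\hat f(T_A(0))\le3\sup_{A'\le A}\Delta\mu(A'). \tag{10}
$$

Since Eq. (4) holds exactly, all minimum-bias predictions and their uncertainties coincide with those of nCTEQ26.

### C. PDFs at the center of the nucleus

The leading term of Eq. (7) remains accurate when the thickness hypothesis is dropped. Define two probability measures on the nucleus,

$$
d\nu_0=\frac{-\rho_A'(r)}{2\pi r\,T_A(0)}\,d^3r,\qquad d\nu_1=\partial_A\rho_A\,d^3r,
$$

and let $\delta_A=\frac12\int|d\nu_0-d\nu_1|$.

**Result 2.** *Under the locality hypothesis,*

$$
\big|f(A,0)-\mu(A)\big|\le\delta_A\,\Omega,\qquad \delta_A\le\frac{\sigma}{\sqrt{2\pi}\,R_A}. \tag{11}
$$

*The constant $\delta_A$ cannot be lowered. For lead, $\delta_A<0.054$.*

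Indeed, $\Phi$ vanishes as $b\to\infty$, so that

$$
T_A(0)f(A,0)=-\int_0^\infty d(b^2)\,\frac{\partial\Phi}{\partial b^2}
=-\frac1\pi\int d^3r\;\varphi\,\frac{\rho_A'(r)}{2r}.
$$

Hence $f(A,0)=\int\varphi\,d\nu_0$. Differentiating Eq. (4) gives $\mu(A)=\int\varphi\,d\nu_1$. Both measures are normalized, so the two averages differ by at most $\delta_A\Omega$.

For optimality, take $\Phi=\int U(\rho)\,dz$. Then $\varphi=U'(\rho_A(r))$, and since $\rho_A$ is strictly decreasing, $\varphi$ can approximate any radial step function. The bound on $\delta_A$ is proved in Appendix D.

Thus adding nucleons at the surface measures the parton content of the central line of sight. As an example, eikonal shadowing has $\varphi=f(1)\,e^{-\sigma_{\rm eff}T/2}$. Any probability distribution of $\sigma_{\rm eff}\ge0$ then gives $\Omega\le f(1)$, and the central modification ratio of lead lies within 0.054 of $\mu/f(1)$.

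The result extends to $b>0$. Choose $A_b$ with $T_{A_b}(0)=T_A(b)$. The two longitudinal profiles have equal integrals, and integrating $\delta\Phi$ along the straight line between them yields

$$
|f(A,b)-\mu(A_b)|\le\left[\delta_{A_b}+\frac{\int dz\,|\rho_A(b,z)-\rho_{A_b}(0,z)|}{2T_A(b)}\right]\Omega . \tag{12}
$$

In Eqs. (11) and (12), $\mu$ belongs to the averages generated by $\Phi$. When it is taken from nCTEQ26, the uncertainty of the fit enters in addition.

### D. $A$-dependence

The authors of Ref. [3] note that their direct gluon constraints come mostly from lead, which leaves the $A$-dependence nearly undetermined. This matters for light-ion baselines [13]. Minimum-bias lead data fix only the combinations $c_j-p_j=a_jL+b_jL^2$ at $L=\ln208$.

The marginal gluon of lead fixes the derivatives $\dot c_j=a_j+2b_jL$. The reason is that $\partial_L\ln f$ is a combination of the linearly independent functions $1$, $\ln x$, $\ln(1-x)$, $\sqrt x/\Pi$ and $x/\Pi$. Together, the two determine

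$$
a_j=\frac{2(c_j-p_j)}{L}-\dot c_j,\qquad b_j=\frac{\dot c_j}{L}-\frac{c_j-p_j}{L^2}. \tag{13}
$$

By Result 2, the central gluon of lead measures the required marginal gluon, up to the error in Eq. (11). Position-sensitive measurements on lead, such as those proposed in Ref. [9], can therefore supply the missing information without a second nuclear species.

## IV. Comparison with other spatially dependent nPDFs

In Ref. [7], the polynomial ansatz could be tested only through the quality of the fit to the averages. Result 1 shows that the thickness hypothesis with a general $\hat f$ reproduces *every* smooth $A$-dependence. Minimum-bias data alone therefore cannot test it, unless a further condition such as positivity is imposed.

Result 1 also gives an error certificate. Suppose that a trial function reproduces the averages with residual $\epsilon(A)$. By linearity, its distance from the exact solution lies between $\frac23\|\partial_A(A\epsilon)\|$ and $3\|\partial_A(A\epsilon)\|$. It is thus the derivative of the residual that controls the spatial error, and a small residual alone guarantees nothing.

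EPS09s uses Fermi-type densities. The derivation in Appendix B carries over to any smooth family with $\partial T_A/\partial b^2<0$, $\partial_AT_A(0)>0$ and $T_A(\infty)=0$, which includes the symmetrized Fermi density. One sets $\hat f=f(1)$ for $T\le T_1(0)$. The equation for $\hat f-f(1)$ is then a Volterra equation of the second kind with a continuous kernel on a compact domain, and so has a unique solution [14]. The explicit constants in Eqs. (6), (8) and (10) are established only for the Helm family.

For a sharp surface, $T_A(b)=2n_0\sqrt{R_A^2-b^2}$ and the leading term is exact:

$$
f(A,b)=\mu\Big(A\,(1-b^2/R_A^2)^{3/2}\Big). \tag{14}
$$

This follows because the rim of a large sphere has the same chord distribution as a smaller sphere, which is the classical napkin-ring theorem. In the same limit, a modification linear in the thickness [5] gives the central value $f(1)+\frac43[f(A)-f(1)]$. We compare the two below.

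## V. Discussion of selected flavors

### A. Gluon distribution

For the gluon, $c_5=0$ and $c_0=M_g/I$. Here $M_g$ is the momentum fraction, and in terms of Euler's Beta function

$$
I=B(c_1+1,c_2+1)+c_3B(c_1+\tfrac32,c_2+1)+c_4B(c_1+2,c_2+1).
$$

For lead, the parameters of Ref. [3] give

- $(c_1,c_2,c_3,c_4)=(1.2280,\ 11.688,\ -4.5571,\ 5.6980)$,
- $M_g=0.4163$ and $c_0=692$, compared with $c_0=45.5$ for the proton,
- $\partial_L\ln M_g=0.0128$ and $\partial_L\ln I=-0.650$.

Equation (2) at $Q_0$ then becomes

$$
\frac{\mu_g}{f_g}=1.663+0.1722\ln x+0.9529\ln(1-x)+\frac{-0.2343\sqrt x+0.4732\,x}{\Pi(x)} . \tag{15}
$$

Table I evaluates these closed expressions. The central gluon is substantially more suppressed than the average at small $x$. At $x=10^{-3}$, the linear ansatz gives a negative central value, whereas Eq. (14) gives a positive one.

| $x$ | nCTEQ26 average | center, Eq. (15) | center, linear ansatz |
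|---|---|---|---|
| 0.001 | 0.19 | 0.09 | −0.08 |
| 0.003 | 0.37 | 0.24 | 0.16 |
| 0.01 | 0.70 | 0.58 | 0.59 |
| 0.03 | 1.06 | 1.02 | 1.08 |
| 0.1 | 0.99 | 0.95 | 0.98 |
| 0.2 | 1.13 | 1.22 | 1.18 |

**Table I.** Lead-to-proton gluon ratio at $Q_0$ for the central nCTEQ26 parameters. The third column is exact for a sharp surface. For a diffuse surface it is the leading term $\hat f_0$. Fit uncertainties are not included.

### B. Positivity of the gluon and the strange quark

The inversion is linear and does not enforce positivity. For example, Eq. (15) becomes negative below $x\approx7\times10^{-5}$. This is a property of the input and cannot be cured by a different $\hat f$.

**Result 3.** *Under the thickness hypothesis, if $\hat f\ge0$ at given $x$ and $Q$, then for $A_2>A_1$*

$$
A_2f(A_2)\ge e^{-(\lambda_2-\lambda_1)/5}A_1f(A_1). \tag{16}
$$

To prove this, let $F=\int\tau\hat f\,dy$, which is proportional to $Af(A)$. Appendix C shows that $\partial_yv\ge-1/5$. Equation (B4) then gives $\partial_\lambda F\ge-F/5$, which integrates to Eq. (16).

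The factor in Eq. (16) is independent of $x$. Inserting Eq. (1) and letting $x\to0$ shows that $c_1(A)$ must be non-increasing, that is,

$$
a_1\le0,\qquad a_1+2b_1\ln A_{\max}\le0 . \tag{17}
$$

Between the proton and lead, the nCTEQ26 exponent rises from $0.603$ to $1.228$ for the gluon and from $-0.208$ to $0.757$ for the strange quark. Neither input is therefore the average of a non-negative function of the thickness at all $x$.

Equation (17) is linear and can be imposed directly in a fit. For the strange quark it excludes positive $c_1$, and so removes the sign ambiguity that Ref. [3] identifies as a source of its large low-$x$ uncertainty. It is a condition on the extrapolation $x\to0$. Moreover, positivity of $\overline{\rm MS}$ distributions at low scales is itself an assumption [15].

## VI. Conclusions

We have extended nCTEQ26 from functions of $(x,Q,A)$ to functions of $(x,Q,A,b)$. Under the thickness hypothesis the extension is exact, unique and stable, and it preserves evolution, the sum rules and every minimum-bias prediction. Compared with EPS09s, it needs no polynomial ansatz or auxiliary fit, and its truncation error is bounded. Under transverse locality alone, the $A$-derivative determines the central PDFs with an optimal error bound.

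The results concern mean nuclear densities and do not describe event-by-event fluctuations. They also inherit the uncertainty of the fitted $A$-dependence, which is large for the gluon and the strange quark. We have not produced grids or compared with centrality-dependent data. A refit that imposes Eq. (17) and includes position-sensitive lead data through Eq. (7) is the natural next step.

## Appendix A: Usage

For each member of the set, one computes $\mu$ from Eq. (2) and iterates Eq. (7). This can be done before or after evolution. The yield in a collision of nuclei $A$ and $B$ at impact parameter $\mathbf b$ then takes the standard form [7]

$$
dN(\mathbf b)=\int d^2s\;T_A(\mathbf s)\,T_B(\mathbf s-\mathbf b)\sum_{ij}\hat f_i\big(T_A(\mathbf s)\big)\otimes\hat f_j\big(T_B(\mathbf s-\mathbf b)\big)\otimes d\hat\sigma_{ij},
$$

with the appropriate isospin combinations.

If a measured profile is used in place of the Helm profile, one can add the $b$-independent difference between $f(A)$ and the resulting average. This restores Eq. (4) and preserves evolution and the sum rules.

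## Appendix B: Derivation of the integral equation

The thickness of the unfolded sphere is $\sqrt{\lambda-u}$ in our units, where $u$ is the value of $y$ before folding. The angular average of the transverse Gaussian is

$$
e^{-y-u}I_0(2\sqrt{yu})=\sum_k\pi_k(y)\pi_k(u).
$$

Therefore

$$
\tau=\sum_k\pi_k(y)\,t_k,\qquad t_k=\int_0^\lambda\sqrt{\lambda-u}\;\pi_k(u)\,du .
$$

We have $\partial_\lambda t_k=m_k$. Using $\pi_{k+1}'=\pi_k-\pi_{k+1}$ and integrating by parts gives $t_k-t_{k+1}=m_{k+1}$. Hence

$$
\partial_\lambda\tau=e^{-y}G,\qquad -\partial_y\tau=e^{-y}\partial_yG>0,\qquad \sum_km_k=\sqrt\lambda,\qquad t_0=\sqrt\lambda-m_0 . \tag{B1}
$$

The ratios $q_k=m_{k+1}/m_k$ obey $q_k\le\lambda/(k+1)$, because $u\le\lambda$ in Eq. (3). It follows that $t_k/m_{k+1}=\sum_{j>k}m_j/m_{k+1}$ is bounded in $k$. So $\tau v$ is at most a constant times $e^{-y}G$, which vanishes as $y\to\infty$. Integration by parts gives

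$$
\int_0^\infty\tau\,\partial_yv\,dy=\sqrt\lambda-v_0t_0 . \tag{B2}
$$

This is the first relation in Eq. (6).

Now regard $\hat f$ as a function of $\tau$ and put $h(t)=t\hat f(t)$. Equation (4) reads

$$
F(\lambda)\equiv\int_0^\infty h(\tau)\,dy=\tfrac23\lambda^{3/2}f(A). \tag{B3}
$$

Let $Y(\lambda,t)$ be the inverse of $y\mapsto\tau$, and let $J=-\partial_tY$. By Eq. (B1), $\partial_\lambda Y=v$, and so $\partial_\lambda J=J\,\partial_yv$.

Let $\lambda_t$ solve $t_0(\lambda_t)=t$. Then $J(\lambda_t,t)=1/m_1(\lambda_t)$, and

$$
F(\lambda)=\int_0^{t_0(\lambda)}dt\;h(t)\left[\frac1{m_1(\lambda_t)}+\int_{\lambda_t}^\lambda d\lambda'\,J\,\partial_yv\right].
$$

In the first term we substitute $dt=m_0\,d\lambda_t$. In the second we exchange the integrals, which is allowed because Appendix C gives $\int\tau|\partial_yv|\,dy\le\sqrt\lambda/2$. Thus $F$ is absolutely continuous, $F(0)=0$, and almost everywhere

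$$
\partial_\lambda F=v_0\,h(t_0)+\int_0^\infty h(\tau)\,\partial_yv\,dy . \tag{B4}
$$

Since $A\propto\lambda^{3/2}$, the right side of Eq. (B3) has derivative $\sqrt\lambda\,\mu$ and also vanishes at $\lambda=0$. Dividing by $v_0t_0$ shows that Eqs. (4) and (5) are equivalent.

## Appendix C: Bounds on the kernel

### 1. Unimodality

Integrating the derivative of $\sqrt{\lambda-u}\,e^{-u}u^{k+1}$ over $(0,\lambda)$ gives

$$
(k+2)\,m_{k+2}=(\lambda+k+\tfrac32)\,m_{k+1}-\lambda m_k .
$$

Equivalently,

$$
(k+2)(q_{k+1}-1)=\beta(q_k),\qquad \beta(q)=\lambda\Big(1-\frac1q\Big)-\frac12, \tag{C1}
$$

where $\beta$ is increasing. Two facts follow.

(i) *If $q_j\le1$, then $q_{j+1}<q_j$.* Suppose instead that $q_{j+1}\ge q_j$. Since $\beta(q_j)<0$, we have $1+\beta(q_j)/(i+2)\ge q_{j+1}\ge q_j$ for all $i\ge j$. Induction with Eq. (C1) gives $q_i\ge q_j$ for all $i\ge j$, which contradicts $q_i\to0$.

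(ii) *If $1<q_{j+1}\le q_j$, then $q_{j+2}<q_{j+1}$.* Indeed, Eq. (C1) gives $(j+3)(q_{j+2}-1)\le(j+2)(q_{j+1}-1)$.

Once the sequence $q_k$ stops increasing, it therefore decreases. With $q_*=\max_kq_k$, there are two cases: either $q_*=q_0$, or $q_1>q_0>1$.

For any $c>0$, the Taylor coefficients $(q_k-c)m_k/k!$ of $\partial_yG-cG$ change sign at most twice and are eventually negative. Descartes' rule for power series [16] states that the number of positive zeros is at most the number of sign changes of the coefficients. So $\partial_yG-cG$ has at most two positive zeros, and it is negative at large $y$.

If $1/v=\partial_yG/G$ had a value lying below both an earlier and a later value, a suitable $c$ would produce three zeros. Hence $v$ decreases on an initial, possibly empty, interval and increases afterwards.

Moreover, $1/v$ is a weighted mean of the $q_k$, so $v\ge1/q_*$. The total decrease of $v$ is thus at most $1/q_0-1/q_*$. Using $\tau\le t_0$ and Eq. (B2), we obtain

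$$
\int_0^\infty|w|\,dy\le P-1+2\Big(1-\frac{q_0}{q_*}\Big). \tag{C2}
$$

### 2. Bounds on $P$

In this and the next subsection, primes denote derivatives with respect to $\lambda$. From Eq. (3),

$$
m_0'=\frac1{2\sqrt\lambda}-m_0,\qquad m_1'=m_0-m_1,\qquad m_1=\Big(\lambda+\frac12\Big)m_0-\frac{\sqrt\lambda}2 .
$$

Put $\eta=\lambda+\frac12-q_0=\sqrt\lambda/(2m_0)$ and $\zeta=\eta-\frac12=t_0/(2m_0)>0$. Then

$$
P=\frac{q_0\eta}{\zeta}=q_0+\frac{q_0}{2\zeta},\qquad q_0'=1-\frac{q_0\eta}{\lambda},\qquad \eta'=\zeta'=\frac{q_0\eta}{\lambda}. \tag{C3}
$$

Taking the logarithmic derivative and using $\lambda=q_0+\zeta$,

$$
\frac{\lambda P'}{P}=\frac\lambda{q_0}-\eta-\frac{q_0}{2\zeta}=1-\eta\Big(1-\frac1P\Big)-\frac{P}{2\eta}.
$$

For $P>3/2$, the arithmetic–geometric mean inequality bounds the right side by $1-\sqrt{2(P-1)}<0$. For $P<1$, the right side is positive, since $\eta>1/2$.

As $\lambda\to0$ we have $m_0\sim\sqrt\lambda$ and $m_1\sim t_0\sim\frac23\lambda^{3/2}$, so $P\to1$. Therefore $1\le P\le3/2$ for all $\lambda$.

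### 3. Bound on $q_*$

At $q_0=6/5$, Eq. (C3) gives $q_0'=(4.2-\lambda)/(5\lambda)$. So $q_0$ can cross $6/5$ only upward for $\lambda<4.2$, and only downward for $\lambda>4.2$. It suffices to check that $q_0(4.2)<6/5$.

Expanding Eq. (3) gives

$$
\eta=\frac{e^\lambda}{2S},\qquad S=\sum_{n\ge0}\frac{\lambda^n}{n!\,(2n+1)} .
$$

At $\lambda=4.2$, the terms with $n\le10$ sum to less than $9.473$. The next term is below $0.0079$, and the ratios of later terms are below $0.35$. Hence $S<9.49$. With $e^{4.2}>66.6$ we find $\eta>3.5$, and so $q_0=4.7-\eta<6/5$.

For convolution in $\lambda$, we have $\pi_i*\pi_j=\pi_{i+j+1}$. Thus, for $k\ge1$,

$$
\tfrac65m_k-m_{k+1}=\big(\tfrac65m_0-m_1\big)*\pi_{k-1}\ge0 .
$$

Therefore $q_*\le6/5$.

### 4. Conclusion

If $q_*=q_0$, Eq. (C2) gives $\int|w|\,dy\le P-1\le1/2$.

Otherwise $q_1>q_0=1+\xi$ with $0<\xi\le1/5$. Equation (C1) at $k=0$ then gives $\lambda/q_0>2+1/(2\xi)$. Hence $q_0/(2\zeta)<\xi$, and Eq. (C3) gives $P<1+2\xi$. Equation (C2) becomes

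$$
\int_0^\infty|w|\,dy<2\xi+2\Big(1-\frac56(1+\xi)\Big)=\frac{1+\xi}3\le\frac25 .
$$

This completes the proof of Eq. (6).

Finally, $\partial_yv=1-v\,\partial_y^2G/\partial_yG\ge1-\frac65v$. The derivative can be negative only in the second case, and only where $v\le v_0<1$. Hence $\partial_yv\ge-1/5$ everywhere, as used in Result 3.

## Appendix D: Bound on $\delta_A$

Write $R=R_A$, $\alpha=rR/\sigma^2$ and $E=e^{-r^2/2\sigma^2}$. Both $\partial_R\rho_A$ and $-\rho_A'$ are integrals of the Gaussian over the sphere of radius $R$, the latter weighted with $\cos\theta$. The radial densities of the two measures are therefore

$$
\nu_1\propto E\,\alpha\sinh\alpha,\qquad \nu_0\propto E\Big(\cosh\alpha-\frac{\sinh\alpha}{\alpha}\Big).
$$

Introduce a third probability density $\tilde\nu\propto E\cosh\alpha$. The ratio $\nu_0/\tilde\nu\propto1-\tanh\alpha/\alpha$ is increasing, so $\nu_0([0,r])\le\tilde\nu([0,r])$ for all $r$.

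The coefficients of $\alpha^{2n}$ in $\alpha\sinh\alpha$ and in $\cosh\alpha-\sinh\alpha/\alpha$ have the increasing ratio $2n+1$ for $n\ge1$. By Descartes' rule, the densities $\nu_0$ and $\nu_1$ cross exactly once, at some $r_*$, with $\nu_0$ larger below it. It follows that

$$
\delta_A=\nu_0([0,r_*])-\nu_1([0,r_*])\le\tilde\nu([0,r_*])-\nu_1([0,r_*])\le\frac12\int_0^\infty|\tilde\nu-\nu_1|\,dr .
$$

Let $g$ be the normalized one-dimensional Gaussian of width $\sigma$. Then

$$
\tilde\nu=g(r-R)+g(r+R),\qquad \nu_1=\frac rR\,\big[g(r-R)-g(r+R)\big].
$$

Unfolding to the whole real line gives

$$
\delta_A\le\frac12\int_{-\infty}^\infty\Big|\frac rR-1\Big|\,g(r-R)\,dr=\frac{\sigma}{\sqrt{2\pi}\,R}.
$$

For lead, $R=6.70$ fm and the right side is $0.0536$.

## References

[1] K. J. Eskola, P. Paakkinen, H. Paukkunen and C. A. Salgado, Eur. Phys. J. C 82 (2022) 413.

[2] R. Abdul Khalek et al., Eur. Phys. J. C 82 (2022) 507.

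[3] K. Greve et al., "nCTEQ26 nuclear parton distribution functions," arXiv:2610.13633.

[4] P. Paakkinen and V. Guzey, "Nuclear parton distributions and nuclear shadowing," arXiv:2606.08830.

[5] V. Emel'yanov, A. Khodinov, S. R. Klein and R. Vogt, Phys. Rev. C 61 (2000) 044904; S. R. Klein and R. Vogt, Phys. Rev. Lett. 91 (2003) 142301.

[6] L. Frankfurt, V. Guzey and M. Strikman, Phys. Rept. 512 (2012) 255, arXiv:1106.2091.

[7] I. Helenius, K. J. Eskola, H. Honkanen and C. A. Salgado, JHEP 07 (2012) 073, arXiv:1205.5359.

[8] M. Kuha, J. Auvinen, K. J. Eskola, H. Hirvonen, Y. Kanakubo and H. Niemi, arXiv:2406.17592.

[9] H.-S. Shao, Phys. Rev. D 101 (2020) 054036, arXiv:2001.04256.

[10] R. H. Helm, Phys. Rev. 104 (1956) 1466.

[11] J. D. Lewin and P. F. Smith, Astropart. Phys. 6 (1996) 87.

[12] I. Angeli and K. P. Marinova, At. Data Nucl. Data Tables 99 (2013) 69.

[13] F. Jonas, C. Loizides, A. Mazeliauskas, P. Paakkinen and N. Strangmann, arXiv:2602.15928.

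[14] F. G. Tricomi, *Integral Equations* (Interscience, 1957), Ch. 1.

[15] J. Collins, T. C. Rogers and N. Sato, Phys. Rev. D 105 (2022) 076010.

[16] G. Pólya and G. Szegő, *Problems and Theorems in Analysis II* (Springer, 1976), Part Five, Ch. 1.
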